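\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\p{\partial}
\def\Om{\Omega}
\def\La{\Lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Serrin's problem in domains of arbitrary shape]{Solutions to Serrin's problem in planar domains of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

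\begin{document}

\begin{abstract}
We study domains $\Om=\Om_0\setminus\overline\Om_1$ that carry a solution of
\[
-\Delta u=1\ \text{ in }\Om,\qquad u=0,\ \p_\nu u=c_0\ \text{ on }\p\Om_0,\qquad u=a,\ \p_\nu u=c_1\ \text{ on }\p\Om_1 .
\]
By Serrin's theorem, the data $a=0$, $c_1=c_0$ allow only balls. We prove that in the plane every shape occurs for data arbitrarily close to these. Each bounded simply connected domain is approximated in the Hausdorff distance by solution domains with finitely many small holes. This holds for all data near Serrin's with $2a+c_1^2>c_0^2$, in particular with a single Neumann constant on the whole boundary. The inequality is sharp: if it fails, no solution with a hole exists, in any dimension. The result follows from a gluing theorem that produces a solution from any nondegenerate planar foam whose angles exceed $\pi/3$. As a consequence we obtain self-Cheeger domains, extremal for analytic content, of any prescribed shape.
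\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Om=\Om_0\setminus\overline\Om_1\subset\R^n$, $n\ge2$, be a smooth, bounded and connected domain. Here $\p\Om_0$ is the outer boundary, and $\Om_1\Subset\Om_0$ is an open set whose finitely many components we call \emph{holes}. We consider the overdetermined problem
\begin{equation}\label{eq:prob}
\begin{cases}
-\Delta u=1&\text{in }\Om,\\
u=0,\quad \p_\nu u=c_0&\text{on }\p\Om_0,\\
u=a,\quad \p_\nu u=c_1&\text{on }\p\Om_1,
\end{cases}
\end{equation}
where $\nu$ is the inner unit normal. All the holes carry the same two constants $a$ and $c_1$. If $a\geq0$, then $u>0$ in $\Om$ by the maximum principle.

When $a=0$ and $c_1=c_0$, Serrin \cite{Ser} proved that $\Om$ is a ball. When $a>0$ and $c_1\le0$, Reichel \cite{Rei} and Sirakov \cite{Sir} proved that $\Om$ is a round annulus. Kamburov and Sciaraffia \cite{KS} showed that the sign of $c_1$ matters. By bifurcation from annuli they found non-radial solutions with
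\begin{equation}\label{eq:BC}
a>0\quad\text{and}\quad c_1=c_0=c>0 .
\end{equation}
Agostiniani, Borghini and Mazzieri \cite{ABM} did the same in the plane with $a=0$ and $c_1\neq c_0$. Recently Cerezo, Fern\'andez and Mira \cite{CFM} proved that every planar solution with one hole comes from an algebro-geometric potential of the mKdV hierarchy. They also embedded the planar branches of \cite{KS,ABM} in global families of rings with dihedral symmetry, which degenerate to necklaces of discs.

These examples show that symmetry can be broken, but they are all still very symmetric. One would like to know whether \eqref{eq:prob} places \emph{any} restriction on the shape of a domain, at least under \eqref{eq:BC}, or when the data are close to Serrin's. Our main result is that in the plane it places none. We write $d_H$ for the Hausdorff distance. The ratios $a/c_0^2$ and $c_1/c_0$ are unchanged when a solution is dilated.

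\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be a bounded simply connected domain and let $\delta>0$. There exist $m\in\mathbb N$ and $\delta_0>0$ with the following property. For all real numbers $\bar a,\bar c$ such that
\[
|\bar a|+|\bar c-1|<\delta_0\qquad\text{and}\qquad 2\bar a+\bar c^{\,2}>1,
\]
there is a domain $\Om=\Om_0\setminus\overline\Om_1$ with real analytic boundary on which \eqref{eq:prob} has a solution $u\in C^\infty(\overline\Om)$ with $c_0>0$, $a=\bar a c_0^2$ and $c_1=\bar c\,c_0$. The domain has $m$ holes, each of diameter less than $\delta$, and
\[
d_H(\p\Om_0,\p D)<\delta,\qquad d_H(\overline\Om,\overline D)<\delta .
\]
\end{theorem}

The choice $\bar c=1$, $\bar a>0$ gives the boundary conditions \eqref{eq:BC} of \cite{KS}. The choice $\bar a=0$, $\bar c>1$ gives those of \cite{ABM}: the torsion function of $\Om$ then has one constant normal derivative on the outer boundary, and another one, as close to it as we like, on all the holes. The inequality in the theorem cannot be weakened.

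\begin{theorem}\label{thm:sign}
Let $n\ge2$ and $\Om_1\ne\emptyset$. If \eqref{eq:prob} has a solution $u\in C^2(\overline\Om)$, then $2a+c_1^2>c_0^2$.
\end{theorem}

So in the plane, near Serrin's data, the curve $2\bar a+\bar c^{\,2}=1$ separates the data that admit no domain with a hole from the data that admit any given shape.

Condition \eqref{eq:BC} is tied to two extremal problems. The \emph{Cheeger constant} $h(\Om)$ is the infimum of $P(E)/|E|$ over subsets $E\subset\Om$, where $P$ is the perimeter, and $\Om$ is \emph{self-Cheeger} if $E=\Om$ attains it. The \emph{analytic content} $\lambda(\Om)$ of a planar domain is the uniform distance from $\bar z$ to the functions holomorphic in $\Om$ and continuous on $\overline\Om$. It satisfies $\lambda(\Om)\ge2|\Om|/P(\Om)$; see \cite{KSV} for the relation between the equality case and \eqref{eq:prob}.

\begin{corollary}\label{cor:cheeger}
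The domains of Theorem \ref{thm:main} with $\bar c=1$ are self-Cheeger and extremal for analytic content:
\[
h(\Om)=\frac{P(\Om)}{|\Om|}=\frac1c,\qquad \lambda(\Om)=\frac{2|\Om|}{P(\Om)}=2c .
\]
Hence domains with both properties approximate every bounded simply connected planar domain.
\end{corollary}

It is stated in \cite{ABKT} that discs and annuli are the only extremal domains for analytic content. That statement is already incompatible with the planar examples of \cite{KS}, and the corollary shows how far it is from holding.

Our domains are networks of nearly round discs joined by small necks. Seen from far away they look like a two-dimensional foam. The necks are modelled on the hairpin solution of Hauswirth, H\'elein and Pacard \cite{HHP}. D\'avila, del Pino, Musso and Wheeler \cite{DDMW} used hairpins to attach a disc to a strip and to join a periodic chain of discs, and the necklaces of \cite{CFM} give chains along a circle. The idea of gluing round pieces along a balanced graph is due to Kapouleas \cite{Kap1,Kap2}, for surfaces of constant mean curvature. The idea of opening the necks in the conformal structure comes from Traizet's work, see \cite{Tra}. The conserved force that we use is the flux of the stress tensor, which Hauswirth and Mira \cite{HM} employ in their classification of Serrin bands.

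The main difficulty is that the number of discs cannot be kept bounded as the necks shrink. Heuristically, a jump $a$ of the Dirichlet data across a neck of size $\e$ tilts the two adjacent discs by an angle of order $a/\e$. The domain overlaps itself unless this angle is very small, while the balance of forces then requires about $\e/a$ discs in each wall. Our estimates must therefore be independent of the number of discs. Two features of the proof make this possible. First, we solve for a flat metric on an abstract surface and not for a domain. The problem then becomes an equation of order zero for a continuous function on the boundary, and the necks contribute no kernel. Second, the reduced equations are written in terms of exactly conserved forces, so that errors do not accumulate along a wall.

The construction is two-dimensional. We do not prove an analogue of Theorem \ref{thm:main} for $n\ge3$, nor that every solution with data near Serrin's is close to a foam.

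In Section \ref{sec:outline} we state the gluing theorem, Theorem \ref{thm:foam}, and deduce Theorem \ref{thm:main} from it. Section \ref{sec:reform} transfers the problem to a network of discs. In Section \ref{sec:linear} we invert the linearized operator, solve the problem up to one vector per disc, and compute the forces. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:foam}. Section \ref{sec:sign} contains the proofs of Theorem \ref{thm:sign} and Corollary \ref{cor:cheeger}. The foams needed for Theorem \ref{thm:main} are constructed in the Appendix.

\section{Outline of the strategy and a refinement of the main theorem}\label{sec:outline}

We identify $\R^2$ with $\C$ and write $z\wedge z'=\operatorname{Im}(\bar zz')$. For the construction it is convenient to use the equation $-\Delta u=2$ with outer Neumann constant $1$, so that the unit disc is a solution. If $u$ solves this equation, then the symmetric tensor
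\begin{equation}\label{eq:stress}
S=-\nabla u\otimes\nabla u+\Big(\tfrac12|\nabla u|^2-2u+\tfrac12\Big)I
\end{equation}
is divergence free. On a boundary curve where $u=a_j$ and $|\nabla u|=c_j$, with outer unit normal $\mathbf n$, we have
\begin{equation}\label{eq:pressure}
S\mathbf n=-p_j\mathbf n,\qquad p_j:=2a_j+\tfrac12(c_j^2-1).
\end{equation}
So each hole exerts a pressure $p_j$. We shall see that a neck of size $t$ transmits a tension $2\pi t$. A long chain of discs should therefore behave like a wall in a foam.

\begin{definition}\label{def:foam}
A \emph{foam} $\cF$ is a finite connected graph embedded in $\C$, whose edges (\emph{walls}) are segments or circular arcs with distinct endpoints (\emph{junctions}). Each wall $e$ has a \emph{tension} $T_e>0$. Each face $j$ has a \emph{pressure} $P_j\in\R$, which is $0$ for the unbounded face. Orient each wall $e$, from a junction $e^-$ to a junction $e^+$. Let $\tau_e(s)$, $0\le s\le\ell_e$, be its unit tangent as a function of arclength, and let $\Pi_e$ be the pressure on its left minus the pressure on its right. We require:
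\begin{itemize}
\item[(F1)] $T_e\tau_e'=i\,\Pi_e\tau_e$ along every wall;
\item[(F2)] $\sum_{e^-=v}T_e\tau_e(0)=\sum_{e^+=v}T_e\tau_e(\ell_e)$ at every junction $v$.
\end{itemize}
\end{definition}

Not all pressures can vanish. Otherwise all walls would be straight, and (F2) would fail at an extreme point of the convex hull.

Keep the lengths $\ell_e$ and the pressures fixed. A wall that starts with force vector $Y\in\C\setminus\{0\}$ and obeys (F1) has force vector $Ye^{i\Pi_es/|Y|}$ at arclength $s$. Its chord is
\[
D_e(Y)=\frac{Y}{|Y|}\int_0^{\ell_e}e^{i\Pi_es/|Y|}\,ds ,
\]
and its final force vector is $Y+i\Pi_eD_e(Y)$. Given positions $\xi=(\xi_v)$ of the junctions and vectors $Y=(Y_e)$, put
\[
b_v(\xi,Y)=\sum_{e^-=v}Y_e-\sum_{e^+=v}\big(Y_e+i\Pi_e(\xi_{e^+}-\xi_{e^-})\big).
\]
Let $\xi^0$ be the actual positions of the junctions, and let $Y^0_e=T_e\tau_e(0)$. To remove the rigid motions, fix two junctions $v_*\ne v_{**}$. Let $X$ be the real vector space of all $(\dot\xi_v)$ with $\dot\xi_{v_*}=0$ and $\dot\xi_{v_{**}}$ parallel to $\xi^0_{v_{**}}-\xi^0_{v_*}$, and let $\operatorname{pr}_X$ be the orthogonal projection onto $X$. For $\xi\in\xi^0+X$ define
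\begin{equation}\label{eq:E}
\cE(\xi,Y)=\Big(\big(\xi_{e^+}-\xi_{e^-}-D_e(Y_e)\big)_e,\ \operatorname{pr}_X\big(b_v(\xi,Y)\big)_v\Big).
\end{equation}
This is a smooth map between spaces of equal dimension, and $\cE(\xi^0,Y^0)=0$. We call the foam \emph{admissible} if:
\begin{itemize}
\item[(F3)] any two walls leaving a junction make an angle strictly larger than $\pi/3$;
\item[(F4)] the derivative of $\cE$ at $(\xi^0,Y^0)$ is invertible, for some choice of $v_*,v_{**}$.
\end{itemize}
Condition (F3) leaves room for the discs around a junction. Condition (F4) says that the foam is infinitesimally rigid when its lengths and pressures are fixed.

\begin{theorem}\label{thm:foam}
Let $\cF$ be an admissible foam. There exist $\e_0,C>0$ such that the following holds for $0<\e<\e_0$. Let $p>0$, and assign to the faces numbers $a_j,c_j$, equal to $0$ and $1$ for the unbounded face, such that
\begin{equation}\label{eq:data}
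|a_j|+|c_j-1|\le\e^2,\qquad 2a_j+\tfrac12(c_j^2-1)=pP_j .
\end{equation}
Then there is a bounded domain $\Om\subset\C$ with real analytic boundary, having one boundary component $\Gamma_j$ for each face $j$, and a solution $u\in C^\infty(\overline\Om)$ of
\[
-\Delta u=2\ \text{ in }\Om,\qquad u=a_j,\quad\p_\nu u=c_j\ \text{ on }\Gamma_j .
\]
The unbounded face corresponds to the outer boundary. Moreover, with $\La=2\pi\e/p$, the set $\La^{-1}\overline\Om$ is within Hausdorff distance $C\e^{2/3}$ of $\cF$, and $\La^{-1}\Gamma_j$ is within Hausdorff distance $C\e^{2/3}$ of the boundary of the face $j$.
\end{theorem}

The next proposition, proved in the Appendix, provides enough admissible foams. Consider a tiling of the plane by closed regular hexagons of diameter $h$.

\begin{prop}\label{prop:honey}
Let $H$ be a connected union of $m\ge2$ hexagons of the tiling, with connected complement. There is an admissible foam with exactly $m$ bounded faces, all of pressure $1$. The boundary of each bounded face is within Hausdorff distance $h$ of the corresponding hexagon, and the boundary of the unbounded face is within Hausdorff distance $h$ of $\p H$.
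\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a compact connected set $Q\subset D$, not a point, that contains $\{x\in D:\dist(x,\p D)\ge\delta/2\}$ and is within distance $\delta/2$ of every point of $\overline D$. Take $h<\delta/10$ smaller than both $\dist(Q,\p D)$ and the diameter of $Q$. Let $H$ consist of the hexagons that meet $Q$, together with those enclosed by their union. Then $H$ is connected and has connected complement. Since $D$ is simply connected, $Q\subset H\subset D$. It follows that $d_H(H,\overline D)\le\delta/2$ and $d_H(\p H,\p D)\le\delta/2$.

Apply Theorem \ref{thm:foam} to the foam of Proposition \ref{prop:honey}. Fix $\e<\e_0$ with $C\e^{2/3}<\delta/10$, and set $\delta_0=\e^2$. On every bounded face take $a_j=\bar a/2$ and $c_j=\bar c$. Then \eqref{eq:data} holds with $p=\bar a+(\bar c^{\,2}-1)/2>0$. The function $u(\La x)/(2\La^2)$ solves \eqref{eq:prob} on $\La^{-1}\Om$, with $c_0=1/(2\La)$, $a=\bar ac_0^2$ and $c_1=\bar c\,c_0$. The assertions about distances and diameters follow from the triangle inequality.
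\end{proof}

The proof of Theorem \ref{thm:foam} goes as follows. We replace each wall $e$ by a chain of about $\La\ell_e/2$ unit discs and join consecutive discs by necks. This gives an abstract Riemann surface $M$, depending on three real parameters per neck. For all values of the parameters we find a flat metric on $M$ for which the problem is solved, apart from an error described by one vector $\lambda_v\in\C$ per disc. We then choose the parameters so that these vectors vanish and the metric develops into the plane without holonomy. Finally we check that the developing map is injective.

\section{Reformulating the problem on a network of discs}\label{sec:reform}

Fix $A\geq1$. In this section and the next, the following are given:
\begin{itemize}
\item a finite connected simple graph $\cG$, whose edges we call \emph{links};
\item a number $t_k\in[\e/A,A\e]$ for each link $k$;
\item for each vertex $v$, unit complex numbers $q_{v,k}$, indexed by the links at $v$, at mutual angular distance at least $\pi/3$.
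\end{itemize}
We always assume that $\e$ is small in terms of $A$. \emph{The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $A$. In particular they do not depend on $\cG$.}

\subsection*{The surface}
To each vertex $v$ we associate a copy of the closed unit disc, with coordinate $\z$. For a link $k$ at $v$, with $q=q_{v,k}$, set
\[
\s=\s_{v,k}=2\,\frac{q-\z}{q+\z},\qquad\text{so that}\qquad \frac{d\z}{d\s}=\frac{-q}{(1+\s/2)^2},\qquad\frac{1-|\z|^2}2=\frac{\re\s}{|1+\s/2|^2}.
\]
This coordinate maps the disc to the half-plane $\re\s\ge0$ and sends $q$ to $0$. For fixed $v$, the sets $\{|\s_{v,k}|\le1/4\}$ are disjoint. Let
\[
M_v=\{|\z|\le1:\ |\s_{v,k}|\ge t_k\text{ for all links }k\text{ at }v\}.
\]
If $k$ joins $v$ to $v'$, we glue $M_v$ to $M_{v'}$ along the \emph{waist} $\{|\s_{v,k}|=t_k\}$ by the rule $\s_{v,k}\s_{v',k}=t_k^2$. The result is a compact Riemann surface $M$ with boundary. Near the waist we write $t=t_k$, $\s=\s_{v,k}$ and $\s'=t^2/\s$. We also use the coordinate
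\[
w=s+iy,\qquad \s=te^{w},\quad \s'=te^{-w},\qquad |y|\le\pi/2 .
\]
The \emph{neck} of $k$ is the region where $|\s|\le 1/8$ and $|\s'|\le1/8$. Define a weight on $M$ by $\rho=\min\{1,\min_k|\s_{v,k}|\}$ on $M_v$. Then $\e/A\le\rho\le1$, and $\rho=te^{|s|}$ on a neck.

To each component $\Gamma_j$ of $\p M$ we assign constants with $|a_j|+|c_j-1|\le\e^2$, and we define $p_j=O(\e^2)$ by \eqref{eq:pressure}.

\subsection*{An approximate solution}
Fix a smooth function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Write $\chi_k=\chi(|\s_{v,k}|)$ and $B(\s)=|1+\s/2|^{-2}$. On $M_v$ put
\[
\mu_k=|1+t/\s|^2B(\s'),\qquad \tilde\mu_k=(1+t^2/|\s|^2)B(\s'),
\]
and define
\[
g_0=e^{2\omega_0}|d\z|^2,\qquad e^{\omega_0}=1+\sum_k\chi_k(\mu_k-1),\qquad u_0=\frac{1-|\z|^2}{2}\Big(1+\sum_k\chi_k(\tilde\mu_k-1)\Big).
\]
On a neck these formulas become
\begin{equation}\label{eq:neck}
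e^{\omega_0}|d\z|=2t\,|1+\cosh w|\,B(\s)B(\s')\,|dw|,\qquad u_0=2t\cosh s\cos y\;B(\s)B(\s').
\end{equation}
They are symmetric in $\s$ and $\s'$, so $g_0$ and $u_0$ are smooth on $M$. Without the factors $B$, formula \eqref{eq:neck} describes the hairpin of \cite{HHP}. Note that $0\le u_0\le C\rho$. Let $\Delta_0$, $K_0$ and $\p_0$ be the Laplacian, the Gauss curvature and the inner normal derivative of $g_0$.

We cover $M$ by conformal \emph{charts}: rectangles $|s-s_0|<1$ in the necks, and discs and half-discs of a fixed size elsewhere. In each chart $\rho$ is comparable to a constant, $\rho^{-2}g_0$ is comparable to the Euclidean metric, and $\p M$ is straight. The usual interior and boundary estimates for the Laplacian \cite{GT} therefore hold with uniform constants on slightly smaller charts, which we take to cover $M$ as well. Every point of $M_v$ is joined to $\z=0$ by a chain of $O(|\log\e|)$ charts.

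\begin{lemma}\label{lem:approx}
We have $u_0=0$ and $\p_0u_0=1$ on $\p M$. Moreover, $|K_0|\le C\e$ and $|\Delta_0u_0+2|\le C\e/\rho$ on $M$.
\end{lemma}

\begin{proof}
On $\p M$ the coordinate $\s$ is imaginary, so $\mu_k=\tilde\mu_k$. This gives the boundary conditions. Outside the necks, $\omega_0$ and $u_0-(1-|\z|^2)/2$ are $O(\e)$ in $C^2$, and both estimates follow there. On a neck $\omega_0=\log\mu_k$ is harmonic, so $K_0=0$.

It remains to estimate $\Delta_0u_0$ for $t\le\rho=|\s|\le1/8$. There
\[
u_0=B(\s')\big(B(\s)\re\s+B(\s)\re\s'\big).
\]
Take derivatives in the coordinate $\s$. We have $\Delta(B(\s)\re\s)=-2B(\s)^2$. The function $\re\s'$ is harmonic. The quantities
\[
\re\s',\qquad\nabla\re\s',\qquad B(\s')-1,\qquad\nabla B(\s'),\qquad\Delta B(\s')
\]
are all $O(t^2/\rho^2)$. Hence $\Delta u_0=-2B(\s)^2+O(t/\rho)$. Since $g_0=\mu_k^2B(\s)^2|d\s|^2$, where $\mu_k=1+O(t/\rho)$ and $\mu_k\geq c$, the claim follows.
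\end{proof}

For a bounded function $\psi$ on $M$, let $G\psi$ be the solution of $-\Delta_0G\psi=\psi$ that vanishes on $\p M$. It lies in $W^{2,4}(M)\subset C^{1,1/2}(M)$. The next estimate is the source of all our uniform bounds.

\begin{lemma}\label{lem:barrier}
If $|\psi|\le\rho^{-3/4}$, then $|G\psi|\le Cu_0$ on $M$ and $|\p_0G\psi|\le C$ on $\p M$.
\end{lemma}

\begin{proof}
Near the waist of a link $k$ define
\[
\beta_k=t^{5/4}\cosh(5s/4)\Big(1-\frac{\cos(5y/4)}{\cos(5\pi/8)}\Big).
\]
This function is nonnegative and vanishes for $y=\pm\pi/2$. It satisfies $(\p_s^2+\p_y^2)\beta_k=\frac{25}{16}t^{5/4}\cosh(5s/4)$. Let $\beta=\sum_k\chi_k\beta_k$ on each $M_v$. Then $\beta$ is smooth on $M$, and $\Delta_0\beta\ge c\rho^{-3/4}-C_1$ for some constants $c,C_1>0$. By Lemma \ref{lem:approx}, and because $\e/\rho\le C\e^{3/4}\rho^{-3/4}$,
\[
-\Delta_0(C_1u_0-\beta)\ge C_1(2-C\e/\rho)+c\rho^{-3/4}-C_1\ge\tfrac c2\rho^{-3/4}.
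\]
The maximum principle gives $|G\psi|\le\frac2c(C_1u_0-\beta)\le Cu_0$. The boundary estimate follows because $\p_0u_0=1$.
\end{proof}

\subsection*{The equation}
For $\varphi\in C(\p M)$ let $H\varphi$ be its harmonic extension, and put
\[
f=-GK_0+H\varphi,\qquad g=e^{2f}g_0 .
\]
Then $\Delta_0f=K_0$, so $g$ is flat. Let $u$ solve $-\Delta_gu=2$ with $u=a_j$ on $\Gamma_j$. Explicitly,
\begin{equation}\label{eq:u}
u=u_0+Ha+G(\Delta_0u_0+2)+G(2e^{2f}-2),
\end{equation}
where $Ha$ is the harmonic function with boundary values $a_j$. The inner normal derivative of $u$ with respect to $g$ is $e^{-\varphi}\p_0u$. So the Neumann condition reads $\log(\p_0u/c_j)=\varphi$.

We first solve a relaxed equation. On $M_v$ let $\vartheta_v=1-\sum_k\chi_k$. For $\lambda=(\lambda_v)$, $\lambda_v\in\C$, let $N\lambda$ be the function on $\p M$ that equals $\vartheta_v\re(\bar\lambda_v\z)$ on $\p M\cap M_v$. Define
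\[
(N^*\varphi)_v=\int_{\p M\cap M_v}\vartheta_v\,\varphi\,\z\,|d\z|\in\C .
\]
Since $\vartheta_v=1$ on an arc of definite length, the real linear map $\lambda_v\mapsto(N^*N\lambda)_v$ is symmetric and uniformly positive definite. The relaxed problem is
\begin{equation}\label{eq:relaxed}
\log(\p_0u/c_j)=\varphi+N\lambda\ \text{ on each }\Gamma_j,\qquad N^*\varphi=0 .
\end{equation}
To first order $\p_0u$ equals $1+K\varphi$, where
\[
K\varphi=\p_0G(4H\varphi).
\]

\section{The linearized operator and the forces between discs}\label{sec:linear}

In this section $\|\cdot\|$ is the supremum norm, over $\p M$ or over the set of vertices.

\begin{prop}\label{prop:linear}
The operator $L(\varphi,\lambda)=(\varphi-K\varphi+N\lambda,\,N^*\varphi)$ is invertible on $C(\p M)\times\C^{V}$, where $V$ is the set of vertices, and $\|L^{-1}\|\le C$.
\end{prop}

\begin{proof}
The operator $L$ is a compact perturbation of the identity, so it suffices to prove the a priori bound. Suppose that it fails. Then there are surfaces $M^i$ with $\e_i\to0$, and pairs $(\varphi_i,\lambda_i)$ of norm $1$, such that $L(\varphi_i,\lambda_i)\to0$. Put $\psi_i=G(4H\varphi_i)$. By Lemma \ref{lem:barrier}, $|\psi_i|\le Cu_0$.

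Choose any vertex $v_i$ of the $i$-th graph, and pass to a subsequence. The pieces $M_{v_i}$ exhaust $\mathbb D^*$, the closed unit disc with at most six boundary points removed. The metrics $g_0$ converge to $|d\z|^2$, the cutoffs converge to some $\vartheta$, and $\lambda_{i,v_i}\to\lambda_\infty$. By the $W^{2,4}$ estimate, $\psi_i$ converges in $C^1_{\rm loc}(\mathbb D^*)$. So $K\varphi_i$, and with it $\varphi_i$, converges locally uniformly on the punctured circle. Let $\varphi$ be the limit of $\varphi_i$. Then $H\varphi_i$ converges locally uniformly on $\mathbb D^*$.

A bounded harmonic function on the disc is determined by its boundary values off a finite set. Hence the limit of $H\varphi_i$ is the Poisson integral of $\varphi$, and the limit of $\psi_i$ is the Green potential of four times that integral. We obtain
\[
\varphi-K_{\mathbb D}\varphi+\vartheta\re(\bar\lambda_\infty\z)=0\quad\text{a.e. on the circle},\qquad\int\vartheta\varphi\z\,|d\z|=0,
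\]
where $K_{\mathbb D}$ is the operator $K$ of the unit disc.

For $l\geq0$, the solution of $-\Delta\psi=4\z^l$ with zero boundary values is $\z^l(1-|\z|^2)/(l+1)$. Thus $I-K_{\mathbb D}$ multiplies the Fourier mode $l\in\mathbb Z$ by $(|l|-1)/(|l|+1)$. Integrating the equation against $\z$ gives $\lambda_\infty=0$. Then $\varphi$ contains only the modes $\pm1$, and the orthogonality condition gives $\varphi=0$.

The vertices $v_i$ were arbitrary. Therefore $\|\lambda_i\|\to0$, and $H\varphi_i\to0$ uniformly on $\{\rho\ge r\}$ for every $r>0$. Since $|H\varphi_i|\le1$, it follows that $\sup\rho^{3/4}|H\varphi_i|\to0$. Lemma \ref{lem:barrier} now gives $\|K\varphi_i\|\to0$. Hence $\|\varphi_i\|\to0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:solve}
Problem \eqref{eq:relaxed} has a solution with $\|\varphi\|+\|\lambda\|\le C\e^{3/4}$. The corresponding $g$ and $u$ are smooth up to the boundary, and depend continuously on the parameters $t_k,q_{v,k}$. In every chart,
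\begin{equation}\label{eq:fine}
\|u-u_0\|_{C^{1,1/2}}\le C\e^{3/4}\rho,\qquad|\nabla f|\le C\e^{3/4}(1+d^{-1/2}),
\end{equation}
where $d$ is the distance to $\p M$ in that chart.
\end{prop}

\begin{proof}
Lemmas \ref{lem:approx} and \ref{lem:barrier} give $|GK_0|\le C\e u_0$ and $|G(\Delta_0u_0+2)|\le C\e^{3/4}u_0$. Also $|Ha|\le\e^2$. Since $Ha$ is locally constant on $\p M$, the boundary gradient estimate gives $|\p_0Ha|\le C\e^2/\rho\le C\e$.

By \eqref{eq:u} and Lemma \ref{lem:barrier}, for small $\varphi$ we can therefore write $\log(\p_0u/c_j)=K\varphi+\cN(\varphi)$, where
\[
\|\cN(0)\|\le C\e^{3/4},\qquad\|\cN(\varphi)-\cN(\tilde\varphi)\|\le C\big(\e^{3/4}+\|\varphi\|+\|\tilde\varphi\|\big)\|\varphi-\tilde\varphi\| .
\]
Problem \eqref{eq:relaxed} becomes $(\varphi,\lambda)=L^{-1}(\cN(\varphi),0)$. By Proposition \ref{prop:linear}, the right side is a contraction of a ball of radius $C\e^{3/4}$, and we take its fixed point.

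We now have $|u-u_0|\le C\e^{3/4}\rho$ and $\rho^2|\Delta_0(u-u_0)|\le C\e^{3/4}\rho$, with $u-u_0$ locally constant on $\p M$. The $W^{2,4}$ estimate gives the first bound in \eqref{eq:fine}. By \eqref{eq:relaxed}, the $C^{1/2}$ norm of $\varphi$ in each chart is then at most $C\e^{3/4}$. Hence $|\nabla H\varphi|\le C\e^{3/4}(1+d^{-1/2})$. The gradient of $GK_0$ is $O(\e)$ in each chart, so the second bound follows.

If $\varphi\in C^{l,1/2}$, then $u\in C^{l+2,1/2}$ by Schauder theory, and so $\varphi\in C^{l+1,1/2}$ by \eqref{eq:relaxed}. Thus the solution is smooth.

Finally, fix $\cG$ and $\e$. The surfaces for nearby parameters can be identified by diffeomorphisms that vary continuously in $C^\infty$. The contraction then depends continuously on the parameters, and so does its fixed point. The preceding bootstrap turns this into continuity in every $C^l$ norm.
\end{proof}

From now on $g$ and $u$ are given by Proposition \ref{prop:solve}, and
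\[
\eta:=\e^{2/3}.
\]
We shall use that $\e^{3/4}|\log\e|\le\eta$ and that $\eta^2=o(\e)$. The piece $M_v$ is simply connected and $g$ is flat. So there is a unique holomorphic function $Z_v$ on $M_v$ with $|dZ_v|^2=g$, $Z_v(0)=0$ and $Z_v'(0)>0$.

\begin{lemma}\label{lem:develop}
On $M_v$ we have
\begin{equation}\label{eq:Z}
\frac{dZ_v}{d\z}=(1+O(\eta))\prod_k\Big(1+\frac{t_k}{\s_{v,k}}\Big)^2,\qquad Z_v=\z+O(\eta).
\end{equation}
Let $k$ join $v$ to $v'$, and write $q_{v',k}=-e^{i\gamma_k}q_{v,k}$. Then along the waist $Z_v=e^{i\theta_k}Z_{v'}+d_k$, for constants
\begin{equation}\label{eq:thetad}
\theta_k=-\gamma_k+O(\eta),\qquad d_k=2q_{v,k}+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Consider the holomorphic function $\log Z_v'-2\sum_k\log(1+t_k/\s_{v,k})$. It is real at $\z=0$, where $\s_{v,k}=2$. Its real part is
\[
f+\Big(\omega_0-2\sum_k\log|1+t_k/\s_{v,k}|\Big).
\]
By the definition of $\omega_0$, the term in parentheses is $O(\e)$ in $C^1$ on the part of each chart that lies in $M_v$. So the real part is $O(\e^{3/4})$. By \eqref{eq:fine} and the Cauchy--Riemann equations, the imaginary part oscillates by $O(\e^{3/4})$ in each chart. It is therefore $O(\e^{3/4}|\log\e|)$ on $M_v$. This proves the first formula in \eqref{eq:Z}. The second follows by integration, the factors $1+t_k/\s_{v,k}$ contributing $O(\e|\log\e|)$.

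The maps $Z_v$ and $Z_{v'}$ develop the same flat metric, so they differ by a rigid motion along the waist. There \eqref{eq:Z} gives
\begin{equation}\label{eq:waist}
\frac{dZ_v}{dw}=-2t\,q_{v,k}(1+\cosh w)(1+O(\eta)),\qquad\frac{dZ_{v'}}{dw}=2t\,q_{v',k}(1+\cosh w)(1+O(\eta)).
\end{equation}
This yields the estimate for $\theta_k$. Evaluating at a point of the waist, we find $d_k=q_{v,k}-e^{i\theta_k}q_{v',k}+O(\eta)=2q_{v,k}+O(\eta)$.
\end{proof}

We next compute the forces acting on a piece $M_v$. We use $Z_v$ as a local Euclidean coordinate, and define $S$ by \eqref{eq:stress}. Let $\mathbf n$ be the outer normal of $M_v$, and let $ds$ be the arclength of $g$. Looking from $v$ along a link $k$, let $z^R,z^L$ be the values of $Z_v$ at the right and left endpoints of the waist. Let $p^R,p^L$ be the pressures $p_j$ of the boundary components through these endpoints. Define
\[
F_{v,k}=\int_{\text{waist of }k}S\mathbf n\,ds+i\big(p^Rz^R-p^Lz^L\big),\qquad R_v=\sum_kF_{v,k}.
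\]

\begin{lemma}\label{lem:force}
\begin{enumerate}
\item[(i)] $F_{v,k}=2\pi t_kq_{v,k}+O(\e\eta)$.
\item[(ii)] If $k$ joins $v$ to $v'$ and $\theta_k=0$, then $-F_{v',k}=F_{v,k}+i(p^L-p^R)d_k$.
\item[(iii)] Let $\Psi=\frac12c_j^2(e^{2N\lambda}-1)$ on $\Gamma_j$. Then
\[
R_v=\int_{\p M\cap M_v}\Psi\,\mathbf n\,ds\qquad\text{and}\qquad|\lambda_v|\le C|R_v| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{eq:neck}, \eqref{eq:fine} and \eqref{eq:waist} on the waist $s=0$. There $u=O(\e)$ and $ds=4t\cos^2(y/2)(1+O(\eta))\,dy$. Up to errors $O(\eta)$, we have $\mathbf n=q_{v,k}$, and $\nabla u$ is perpendicular to $q_{v,k}$ with length $|\tan(y/2)|$. Hence
\[
S\mathbf n\,ds=\big(2t\,q_{v,k}+O(\e\eta)\big)\,dy .
\]
Integrate over $|y|\le\pi/2$. The pressure terms are $O(\e^2)$.

(ii) Seen from $v'$, the integral changes sign, left and right are exchanged, and $Z_{v'}=Z_v-d_k$.

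(iii) By \eqref{eq:relaxed}, $|\nabla u|=c_je^{N\lambda}$ on $\Gamma_j$. So $S\mathbf n=-(p_j+\Psi)\mathbf n$ there. Going counterclockwise around $M_v$, each arc of $\p M\cap M_v$ runs from the left endpoint of one waist to the right endpoint of the next. On it $\mathbf n\,ds=-i\,dZ_v$. Therefore
\[
\int_{\p M\cap M_v}p_j\mathbf n\,ds=-i\sum_k(p^Rz^R-p^Lz^L).
\]
The formula for $R_v$ now follows from $\int_{\p M_v}S\mathbf n\,ds=0$. On the support of $\vartheta_v$ we have $\mathbf n\,ds=(\z+O(\eta))|d\z|$. Thus $R_v=(N^*N\lambda)_v+O(\eta|\lambda_v|)$, and $N^*N$ is uniformly positive definite.
\end{proof}

\section{The proof of Theorem \ref{thm:foam}}\label{sec:proof}

Constants may now depend on the foam $\cF$, but not on $\e$ or $p$. Since some $P_j$ is nonzero, \eqref{eq:data} gives $p\le C\e^2$. Hence $\La^{-1}\le C\e$.

Let $\cG$ be the graph obtained from $\cF$ by dividing each wall $e$ into $n_e=\lfloor\La\ell_e/2\rfloor$ links. We orient and number these links $k=1,\dots,n_e$ along $e$, and put $s_k=2(k-1)/\La$. Choose $A$ with $2/A\le T_e\le A/2$ for all $e$.

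\subsection*{Step 1: choice of the parameters}
The unknowns are a point $\mathbf y=(\xi,Y)$ in the domain of $\cE$ and, for each link, numbers $\Phi_k\in\C$ and $\gamma_k\in\R$. With $\mathbf y^0=(\xi^0,Y^0)$, they range over the compact convex set
\[
\mathcal B=\big\{|\mathbf y-\mathbf y^0|\le C_1\eta,\quad|\Phi_k-T_e\tau_e(s_k)|\le C_2\eta,\quad|\gamma_k|\le C_3\eta\big\}.
\]
The constants $C_1,C_2,C_3$ will be chosen below. For a link $k$ from $v$ to $v'$ set
\[
t_k=\e|\Phi_k|,\qquad q_{v,k}=\Phi_k/|\Phi_k|,\qquad q_{v',k}=-e^{i\gamma_k}q_{v,k}.
\]
By (F3), these parameters satisfy the assumptions of Section \ref{sec:reform} when $\e$ is small. The cyclic order of the $q_{v,k}$ at each junction is that of $\cF$. So the components of $\p M$ correspond to the faces of $\cF$, and we give them the data $a_j,c_j$ of the theorem. For a link of the wall $e$ we then have
\[
p^L-p^R=p\,\Pi_e=2\pi\e\,\Pi_e/\La .
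\]

Write $F_k=F_{v,k}/(2\pi\e)$, where $v$ is the initial vertex of $k$, and put
\[
\alpha_k=F_k-\Phi_k,\qquad\delta_k=d_k-2\Phi_k/|\Phi_k| .
\]
By Lemmas \ref{lem:develop} and \ref{lem:force}, the quantities $\alpha_k$, $\delta_k$ and $\gamma_k+\theta_k$ are continuous on $\mathcal B$ and of size $O(\eta)$. The implicit constant does not depend on $C_1,C_2,C_3$.

We define a map $(\mathbf y,\Phi,\gamma)\mapsto(\mathbf y^*,\Phi^*,\gamma^*)$ on $\mathcal B$. First, $\gamma_k^*=\gamma_k+\theta_k$. Next, along each wall $e$, start from $W_1=Y_e$ and define recursively
\begin{equation}\label{eq:rec}
\Phi_k^*=W_k-\alpha_k,\qquad d_k^*=2\frac{\Phi_k^*}{|\Phi_k^*|}+\delta_k,\qquad W_{k+1}=W_k+\frac{i\Pi_e}{\La}d_k^* .
\end{equation}
This is Euler's scheme with step $2/\La$ for the equation $W'=i\Pi_eW/|W|$ on $[0,\ell_e]$, with an error $O(\eta)$ in the vector field. By the discrete Gronwall inequality the recursion is well defined, and
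\[
W_k=Y_ee^{i\Pi_es_k/|Y_e|}+O(\eta),\qquad D_e^*:=\La^{-1}\sum_{k=1}^{n_e}d_k^*=D_e(Y_e)+O(\eta).
\]
These bounds do not depend on $n_e$. Finally, using (F4), put
\[
\mathbf y^*=\mathbf y-\cE'(\mathbf y^0)^{-1}\Big(\big(\xi_{e^+}-\xi_{e^-}-D_e^*\big)_e,\ \operatorname{pr}_X\big(b_v(\xi,Y)\big)_v\Big).
\]
The vector to which $\cE'(\mathbf y^0)^{-1}$ is applied equals $\cE(\mathbf y)+O(\eta)$. Hence
\[
|\mathbf y^*-\mathbf y^0|\le C(C_1\eta)^2+C\eta,\qquad|\Phi_k^*-T_e\tau_e(s_k)|\le C(C_1+1)\eta,\qquad|\gamma_k^*|\le C\eta .
\]
Choose $C_1$, then $C_2$ and $C_3$, and then $\e_0$. The map sends $\mathcal B$ continuously into itself, so it has a fixed point by Brouwer's theorem. We use these parameters from now on.

At the fixed point we have $\theta_k=0$, $W_k=F_k$ and $d_k^*=d_k$ for all links. Moreover,
\begin{equation}\label{eq:closed}
\sum_{k=1}^{n_e}d_k=\La(\xi_{e^+}-\xi_{e^-}),\qquad\operatorname{pr}_X(b_v)_v=0 .
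\end{equation}
By the first identity there are points $x_v\in\C$, equal to $\La\xi_v$ at the junctions, such that $x_{v'}=x_v+d_k$ for every link $k$ from $v$ to $v'$. Since all $\theta_k$ vanish, the functions $x_v+Z_v$ fit together to a single holomorphic map
\[
Z:M\to\C,\qquad|dZ|^2=g .
\]

\subsection*{Step 2: the vectors $\lambda_v$ vanish}
Let $k$ be a link ending at $v'$. Lemma \ref{lem:force}(ii) and \eqref{eq:rec} give $-F_{v',k}=2\pi\e W_{k+1}$. Hence $R_v=0$ at every vertex in the interior of a wall. Since $W_{n_e+1}=Y_e+i\Pi_e(\xi_{e^+}-\xi_{e^-})$, we also have $R_v=2\pi\e\,b_v$ at every junction. By \eqref{eq:closed}, $R_v=0$ unless $v$ is $v_*$ or $v_{**}$, and $R_{v_{**}}$ is perpendicular to $x_{v_{**}}-x_{v_*}$. By Lemma \ref{lem:force}(iii), $\Psi$ is supported in $M_{v_*}\cup M_{v_{**}}$.

The tensor $S$ is symmetric and divergence free, and $Z$ is single valued. So the total force $\int_{\p M}S\mathbf n\,ds$ and the total torque $\int_{\p M}Z\wedge S\mathbf n\,ds$ vanish. A constant pressure on a closed curve contributes to neither. Therefore
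\[
\int_{\p M}\Psi\,\mathbf n\,ds=0,\qquad\int_{\p M}\Psi\,Z\wedge\mathbf n\,ds=0 .
\]
The first identity says that $R_{v_*}=-R_{v_{**}}$. On $M_v$ we have $Z=x_v+O(1)$ and $|\Psi|\le C|\lambda_v|\le C|R_v|$. So the second identity gives
\[
|x_{v_{**}}-x_{v_*}|\,|R_{v_{**}}|=\big|(x_{v_{**}}-x_{v_*})\wedge R_{v_{**}}\big|\le C|R_{v_{**}}| .
\]
But $|x_{v_{**}}-x_{v_*}|\ge c\La$ is large. Hence all $R_v$ vanish, and so do all $\lambda_v$. Thus $u$ solves the overdetermined problem exactly on the flat surface $(M,g)$.

\subsection*{Step 3: non-adjacent discs are apart}
Along a wall $e$ we have
\begin{equation}\label{eq:steps}
d_k=2\tau_e(s_k)+O(\eta).
\end{equation}
So if $v$ is the initial vertex of $k$, then $x_v/\La$ lies within $C\eta$ of the point of $e$ at arclength $s_k$. We claim that there is $c_*>0$ such that, for small $\e$,
\begin{equation}\label{eq:apart}
|x_v-x_{v'}|\ge2+c_*\qquad\text{whenever $v\ne v'$ are not adjacent in }\cG .
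\end{equation}
If not, there is a sequence $\e\to0$ with non-adjacent pairs such that $\limsup|x_v-x_{v'}|\le2$. Along a subsequence, $x_v/\La$ and $x_{v'}/\La$ converge to the same point of $\cF$. Since $\cF$ is embedded, we may assume that one of the following two cases occurs.

In the first case, $v$ and $v'$ lie on the same wall and are $l$ links apart, with $2\le l=o(\La)$. Then \eqref{eq:steps} gives $|x_v-x_{v'}|=(2+o(1))l$, a contradiction.

In the second case, they lie on two walls that leave a junction in directions $\tau$ and $\tau'$. They are $l$ and $l'$ links away from it, with $1\le l,l'=o(\La)$. Then
\[
x_v-x_{v'}=2(l\tau-l'\tau')+o(l+l').
\]
By (F3), $|l\tau-l'\tau'|^2\ge(l-l')^2+(1+c)\,ll'$ for some $c>0$. This is at least $1+c$, and also at least $(l+l')^2/4$. So $\liminf|x_v-x_{v'}|\ge2\sqrt{1+c}$, again a contradiction.

\subsection*{Step 4: $Z$ is injective}
Let $3\le\kappa_0<\kappa_1$ be large constants, fixed in this order before $\e_0$. Define
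\[
O_v=\{\z\in M_v:\ |\s_{v,k}|\ge\kappa_0t_k\text{ for all }k\},\qquad U_k(\kappa)=\{|s|\le\log\kappa\}\subset\text{neck of }k .
\]
The sets $O_v$ and $U_k(\kappa_0)$ cover $M$. We prove four statements.

\smallskip
(a) \emph{$Z$ is injective on $O_v$.} By \eqref{eq:Z}, $|Z_v'-1|\le1/2$ on $O_v$ if $\kappa_0$ is large. The set $O_v$ is the unit disc with some caps removed, each bounded by an arc of less than a semicircle. So any two points $\z_1,\z_2\in O_v$ are joined in $O_v$ by a path of length at most $\frac\pi2|\z_1-\z_2|$. Hence $|Z(\z_1)-Z(\z_2)|\ge(1-\frac\pi4)|\z_1-\z_2|$.

\smallskip
(b) \emph{$Z$ is injective on $U_k(\kappa_1)$.} By \eqref{eq:Z}, and because $\gamma_k=O(\eta)$, the first formula in \eqref{eq:waist} holds for $dZ/dw$ on the whole rectangle $U_k(\kappa_1)$. Since $\re(1+\cosh w)\ge1$, the function $-\bar q_{v,k}\,dZ/dw$ has positive real part there. A holomorphic function whose derivative has positive real part on a convex set is injective.

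\smallskip
(c) \emph{If $k$ joins $v$ to $v'$, then $Z(O_v)\cap Z(O_{v'})=\emptyset$.} Let $q=q_{v,k}$, and let $o_k$ be the value of $Z$ at $w=0$. For $t\le|\s|\le1/4$, formula \eqref{eq:Z} gives
\[
-\bar q\,\frac{dZ}{d\s}=\frac1{(1+\s/2)^2}+\frac{2t}\s+\frac{t^2}{\s^2}+O(\eta).
\]
Integrating from $\s=t$, we get
\begin{equation}\label{eq:expand}
-\bar q\,(Z-o_k)=\frac{\s}{1+\s/2}+2t\log\frac\s t-\frac{t^2}\s+O(\eta|\s|).
\end{equation}
The first term has real part $B(\s)(\re\s+|\s|^2/2)\ge\frac34\re\s+\frac38|\s|^2$. For $|\s|\ge3t$, the third term has real part at least $-\frac19\re\s$. Therefore
\[
-\re\big(\bar q\,(Z-o_k)\big)\ge\tfrac38|\s|^2+2t-C\eta|\s|>0\qquad\text{for }3t\le|\s|\le\tfrac14,
\]
because $\eta^2=o(t)$. On the part of $M_v$ where $|\s|\ge1/4$, the left side equals $1-\re(\bar q\z)+O(\eta)$, which is positive as well.

The same argument applies on $M_{v'}$ with $-q$ in place of $q$. Indeed $q_{v',k}=-q+O(\eta)$, and this only changes the error terms. So $Z(O_v)$ and $Z(O_{v'})$ lie on opposite sides of a line through $o_k$.

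\smallskip
(d) \emph{$Z(U_k(\kappa_0))$ does not meet $Z(M\setminus U_k(\kappa_1))$.} On $U_k(\kappa_0)$ we have $|Z-o_k|\le C\kappa_0t$. On $(M_v\cup M_{v'})\setminus U_k(\kappa_1)$, formulas \eqref{eq:expand} and \eqref{eq:Z} give $|Z-o_k|\ge c\kappa_1t$. This is larger than $C\kappa_0t$ if $\kappa_1$ is large.

Any other vertex $v''$ fails to be adjacent to at least one of $v,v'$. The point $o_k$ is at distance $1+O(\eta)$ from both $x_v$ and $x_{v'}$. By \eqref{eq:apart} and \eqref{eq:Z}, $|Z-o_k|\ge c_*/2$ on $M_{v''}$. This proves (d).

\smallskip
Suppose now that two points of $M$ have the same image. If one of them lies in some $U_k(\kappa_0)$, they coincide by (d) and (b). Otherwise they lie in sets $O_v$ and $O_{v'}$. By \eqref{eq:apart} and \eqref{eq:Z}, the vertices $v,v'$ are equal or adjacent. By (c) they are equal, and by (a) the two points coincide.

\subsection*{Step 5: conclusion}
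The map $Z$ is an isometry from $(M,g)$ onto the closure of a smooth bounded domain $\Om\subset\C$. By Step 2, $u\circ Z^{-1}$ solves the problem in the theorem. The boundary is real analytic by the theorem of Kinderlehrer and Nirenberg \cite{KN}. In the form needed here, it states that a $C^1$ boundary is analytic if it carries a solution of $-\Delta u=2$, of class $C^2$ up to the boundary, with constant Dirichlet data and constant nonzero Neumann data.

By \eqref{eq:Z} and \eqref{eq:steps}, the set $\La^{-1}\overline\Om$ is within Hausdorff distance $C\eta$ of $\cF$. Likewise, the curve $\La^{-1}Z(\Gamma_j)$ follows the boundary loop of the face $j$ at distance at most $C\eta$. Orient this curve so that the domain lies on its left. If the face is bounded, the curve winds $-1$ times around a fixed interior point of the face, so it bounds a hole. The one remaining curve is the outer boundary. \qed

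\section{Proofs of Theorem \ref{thm:sign} and Corollary \ref{cor:cheeger}}\label{sec:sign}

We return to the normalization \eqref{eq:prob}. The first proof follows Weinberger's method \cite{Wei}, with the torsion function as a weight.

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Put $p=a+\frac12(c_1^2-c_0^2)$ and $\kappa=2-2/n$, and let $\Sigma$ be the surface measure of $\p\Om_1$. The tensor
\[
T=\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-u+\tfrac12c_0^2\big)I
\]
is divergence free. It satisfies $T\nu=0$ on $\p\Om_0$ and $T\nu=p\nu$ on $\p\Om_1$. Integrating $\operatorname{div}(Tx)$ gives $\int_\Om\tr T=-np|\Om_1|$. Integration by parts also gives $\int_\Om|\nabla u|^2=\int_\Om u-ac_1\Sigma$. For $\mathcal P=|\nabla u|^2+\frac2nu$, these two identities combine to
\begin{equation}\label{eq:intP}
\int_\Om\mathcal P=c_0^2|\Om|-2p|\Om_1|-\kappa\,ac_1\Sigma .
\end{equation}
Moreover $\Delta\mathcal P=2|D^2u+\frac1nI|^2$. On the boundary, $\mathcal P=c_0^2$ on $\p\Om_0$ and $\mathcal P=c_0^2+2p-\kappa a$ on $\p\Om_1$.

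Let $\phi$ be the harmonic function equal to $0$ on $\p\Om_0$ and to $1$ on $\p\Om_1$. Then $\psi=u-a\phi$ is the torsion function of $\Om$, so it is positive in $\Om$. By Hopf's lemma,
\[
J:=\int_{\p\Om_1}\p_\nu\psi=c_1\Sigma+a\int_\Om|\nabla\phi|^2>0 .
\]
Since $\int_{\p\Om}\p_\nu\psi=|\Om|$, Green's identity gives
\[
\int_\Om\psi\,\Delta\mathcal P=-\int_\Om\mathcal P+c_0^2|\Om|+(2p-\kappa a)J .
\]
Inserting \eqref{eq:intP}, we arrive at
\[
2p\,\big(|\Om_1|+J\big)=2\int_\Om\psi\,\big|D^2u+\tfrac1nI\big|^2+\kappa\,a^2\int_\Om|\nabla\phi|^2 .
\]
If $p\le0$, then $a=0$ and $D^2u=-\frac1nI$. The zero set of such a function is a single sphere. It cannot contain $\p\Om$, which has at least two components. Hence $p>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cheeger}]
For the Cheeger constant we repeat the argument of \cite{KS}. The function $|\nabla u|^2$ is subharmonic, so $|\nabla u|\le c$ in $\Om$. If $E\subset\Om$ has finite perimeter, the divergence theorem gives $|E|=-\int_E\Delta u\le cP(E)$, with equality for $E=\Om$. Hence $h(\Om)=P(\Om)/|\Om|=1/c$.

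The function $\bar z+4u_z$ is holomorphic, and its distance from $\bar z$ is $2|\nabla u|\le2c$. So $\lambda(\Om)\le2c=2|\Om|/P(\Om)$. Conversely, every function $\phi$ holomorphic in $\Om$ and continuous on $\overline\Om$ satisfies
\[
2|\Om|=\Big|\int_{\p\Om}(\bar z-\phi)\,dz\Big|\le P(\Om)\sup|\bar z-\phi| .\qedhere
\]
\end{proof}

\section{Appendix: honeycomb foams}

We prove Proposition \ref{prop:honey}. Admissibility is preserved when lengths and tensions are multiplied by the same factor. So we may assume that the centres $z_1,\dots,z_m$ of the hexagons of $H$ belong to a triangular lattice of spacing $1$. Each hexagon is then inscribed in a circle of radius $r_0=1/\sqrt3$. We define foams $\cF_r$ for $r\ge r_0$ close to $r_0$. Their faces are the cells of a power diagram, a familiar description of planar foams \cite{Mou}.

\subsection*{The foams}
The junctions correspond to the vertices of the tiling that belong to at least two hexagons of $H$. A vertex that belongs to three stays in place. A vertex that belongs to exactly two is moved along the line of their common side, to the nearby point at distance $r$ from both centres.

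Each side shared by two hexagons of $H$ gives a straight \emph{interior wall} of tension $1$. Each maximal chain of unshared sides of the hexagon with centre $z_l$ gives an \emph{exterior wall} of tension $r$. This wall is an arc of the circle $|z-z_l|=r$, oriented counterclockwise. The bounded faces have pressure $1$.

For $r=r_0$ we have only replaced the unshared sides by arcs of the circumscribed circles. The graph is connected and embedded, with positive angles, and it has the faces described in the proposition. These properties persist for $r$ near $r_0$.

Condition (F1) is clear, and so is (F2) where three interior walls meet. At any other junction $x$, an arc with centre $z_l$ arrives and an arc with centre $z_{l'}$ leaves. Their force vectors are $i(x-z_l)$ and $i(x-z_{l'})$. The interior wall leaves $x$ with force vector $i(z_{l'}-z_l)$, so (F2) holds.

The angle between the two arcs is $\pi-2\arcsin(1/(2r))$. It equals $\pi/3$ for $r=r_0$ and is larger for $r>r_0$. All other angles are close to $2\pi/3$ or $5\pi/6$. So (F3) holds for $r$ slightly larger than $r_0$. Condition (F4) is open, and $\cF_r$ depends continuously on $r$. It therefore remains to prove (F4) for $r=r_0$.

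\subsection*{Reduction to a constrained extremum}
Write $\xi_e=\xi_{e^+}-\xi_{e^-}$. For an exterior wall, put $x=\ell_e/(2|Y_e|)\in(0,\pi)$. Then $|D_e(Y_e)|=\ell_e\sin x/x$, which has nonzero derivative in $x$. Also, $D_e$ commutes with rotations. So the equation $\xi_e=D_e(Y_e)$ determines $Y_e$ as a smooth function of $\xi_e$.

Let $A_e(d)$ be the area of the circular segment with arc length $\ell_e$ and chord $d$. Differentiating $A_e=|Y_e|^2(x-\sin x\cos x)$ gives $A_e'=-|Y_e|\cos x$, and therefore
\[
Y_e=-\frac i2\,\xi_e-A_e'(|\xi_e|)\frac{\xi_e}{|\xi_e|}.
\]
For an interior wall, the equation $\xi_e=D_e(Y_e)$ says that $|\xi_e|=\ell_e$ and $Y_e=T_e\xi_e/|\xi_e|$, where $T_e>0$ is free. After these substitutions,
\[
b_v=\nabla_{\xi_v}\Big(\cA(\xi)-\sum_{e\ \text{interior}}T_e|\xi_e|\Big),\qquad\cA(\xi)=\sum_{e\ \text{exterior}}\Big(\tfrac12\,\xi_{e^-}\wedge\xi_{e^+}+A_e(|\xi_e|)\Big).
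\]
Here $\cA$ is the total area of the bounded faces. So $\cE=0$ is the Lagrange system for $\cA$ on $\xi^0+X$, with constraints $|\xi_e|=\ell_e$ on the interior walls. Its linearization is invertible if the constraints have independent differentials on $X$, and the Hessian of $\cA$ on the constraint manifold is negative definite. We check these two properties.

\subsection*{Independence of the constraints}
The constraints are invariant under rigid motions, and $X$ is a complement of the infinitesimal rigid motions. So a linear relation among their differentials on $X$ holds in all directions. It assigns weights to the interior walls so that, at every junction, the weighted unit vectors of these walls sum to zero.

Suppose that some weight is nonzero. Take an extreme point of the convex hull of the walls with nonzero weight. The walls with nonzero weight at this junction point into an open half-plane. They make angles $2\pi/3$ with each other, so there are at most two of them, and they are linearly independent. This is a contradiction.

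\subsection*{The Hessian}
Let $\xi$ be close to $\xi^0$ and satisfy the constraints. Consider the boundary of the $l$-th face. Replace each of its straight walls by an outward arc of radius $r_0$ with the same endpoints. This adds a constant to the enclosed area. It produces a closed curve $\varpi_l$ of length $2\pi r_0$, which is a circle when $\xi=\xi^0$.

Parametrize $\varpi_l$ on $[0,2\pi]$ with speed $r_0$, so that the junctions occur at parameter values independent of $\xi$. Expand $\varpi_l(s)=\sum_\nu\hat\varpi_\nu e^{i\nu s}$. As in Hurwitz's proof of the isoperimetric inequality \cite{Hur}, we have $r_0^2=\sum\nu^2|\hat\varpi_\nu|^2$, and the enclosed area is $\pi\sum\nu|\hat\varpi_\nu|^2$. So the area falls short of $\pi r_0^2$ by
\[
\delta_l=\pi\sum_\nu(\nu^2-\nu)|\hat\varpi_\nu|^2\ge\frac\pi2\sum_{\nu\ne0,1}\nu^2|\hat\varpi_\nu|^2 .
\]
Hence $\sum_{\nu\ne0,1}|\hat\varpi_\nu|\le C\delta_l^{1/2}$ and $\big||\hat\varpi_1|-r_0\big|\le C\delta_l$. This means that the junctions of the $l$-th face are within $C\delta_l^{1/2}$ of the images of their original positions under one rigid motion.

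Adjacent faces share two junctions, and $H$ is connected. So a single rigid motion serves for all faces, with error $C(\sum_l\delta_l)^{1/2}$. Now $\sum_l\delta_l=\cA(\xi^0)-\cA(\xi)$, and $\xi^0+X$ is transversal to the orbit of $\xi^0$ under rigid motions. We conclude that
\[
\cA(\xi)\le\cA(\xi^0)-c\,|\xi-\xi^0|^2
\]
on the constraint manifold in $\xi^0+X$, near $\xi^0$. The Hessian is therefore negative definite. This proves (F4), and with it Proposition \ref{prop:honey}. \qed

\end{document}
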